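\documentclass[onecolumn]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\range}{range}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}{Example}

\begin{document}
\begin{frontmatter}

\title{A sampling-rate theorem for the stabilization of linear impulsive and sampled-data systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear plant is controlled, by impulses or through a zero-order hold, at instants that are unknown in advance and at most $h$ apart. For every stabilizable single-input plant, the supremum of the $h$ for which some causal controller is stabilizing is determined up to absolute constants, by an explicit formula in the unstable poles. Unless one real pole dominates, the required sampling rate is of the order of the highest unstable frequency plus the sum of the unstable poles. In that case an explicit linear gain with a quadratic Lyapunov function comes within a factor $6.4$ of the best nonlinear controller with memory, in every dimension. An exact criterion is also obtained for independent random sampling intervals, together with dimension-free bounds for multi-input plants.
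\end{abstract}

\begin{keyword}
Impulsive systems, sampled-data systems, dwell-time, fundamental limitations
\end{keyword}
\end{frontmatter}

\section{Introduction}

In networked and embedded control, the controller acts at isolated instants $0=t_0<t_1<\cdots$ that it does not choose \cite{Hetel}. The two basic models are the impulsive system
\begin{equation}\label{eq:imp}
\dot x(t)=Ax(t),\quad t\ne t_k,\qquad x(t_k^+)=x(t_k)+Bu_k,
\end{equation}
and the sampled-data system
\begin{equation}\label{eq:sd}
\dot x(t)=Ax(t)+Bu_k,\quad t\in(t_k,t_{k+1}].
\end{equation}
Here $x(t)\in\R^n$ is left-continuous, $x(0)=x_0$, $u_k\in\R^m$, and the pair $(A,B)$ is stabilizable. When $u_k$ is selected, all that is known about the dwell-time $T_k:=t_{k+1}-t_k$ is that $T_k\le h$. We always assume $t_k\to\infty$.

Much work has gone into certifying large values of $h$. Briat and Seuret \cite{BS12} did so with looped-functionals, which turn a discrete-time quadratic Lyapunov inequality into tractable LMIs. Converse results \cite{BS14}, convex design conditions \cite{Briat13} and infinite-dimensional versions \cite{BFP} followed, and other methods are surveyed in \cite{Hetel}. These results leave three questions unanswered:
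\begin{enumerate}
\item What is the limit $h^*$ beyond which no controller can stabilize the plant?
\item Which features of the plant determine it?
\item How much of it is lost by using linear gains and quadratic Lyapunov functions?
\end{enumerate}
Periodic sampling gives no indication, since almost every constant period preserves stabilizability \cite{KHN}.

Let $\lambda_1,\lambda_2,\ldots$ be the eigenvalues of $A$ with nonnegative real part, repeated according to multiplicity and ordered by decreasing real part. Define
\[
\omega:=\max_i|\Im\lambda_i|,\qquad \sigma:=\max_i\Re\lambda_i,\qquad
H:=\sum_i\Re\lambda_i,\qquad H_j:=\sum_{i>j}\Re\lambda_i,
\]
with empty sums and maxima equal to zero. The main result, Theorem~\ref{th:main}, states that for every single-input plant and both models
\begin{equation}\label{eq:main}
\frac{\Theta}{9}\le h^*\le\pi\Theta,\qquad
\Theta:=\min\left\{\frac1\omega,\ \frac{2+\log(H/H_1)}{H}\right\}.
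\end{equation}
The first entry of the minimum is $+\infty$ when $\omega=0$, and the second is $+\infty$ when $H_1=0$. The upper bound applies to all causal controllers, and the constants do not depend on $n$. Table~\ref{tab} lists the resulting regimes. In particular, many weakly unstable poles limit the dwell-time through their sum, even when each of them is very slow.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
Poles with $\Re\lambda\ge0$ & Order of $h^*$ & Feedback used\\ \hline\hline
all at the origin & $+\infty$ & linear\\
one positive, the others at the origin & $+\infty$ & homogeneous\\
$\sigma\le H/2$ & $1/(\omega+H)$ & linear\\
$\sigma>H/2$ & $\min\{1/\omega,\ \log(H/H_1)/H\}$ & homogeneous\\ \hline
\end{tabular}
\caption{Achievable maximal dwell-time of single-input plants.}\label{tab}
\end{table}

The quantity $H$ is the entropy appearing in the data-rate theorem \cite{NE,TM}. Its discrete-time analogue also governs mean-square thresholds under independent packet losses \cite{Elia,Sinopoli}. These results do not bound $h^*$, because here the state is known exactly and the gaps are bounded. The closest limitations known to us concern the delay margin of linear time-invariant controllers. Upper bounds from individual poles or conjugate pairs are given in \cite{MM}, and lower bounds by analytic interpolation in \cite{QZC}. Our linear design combines a Pick-type matrix, as in the latter approach, with the tangent clock function of \cite{CTN}, which corresponds to the gain $2h/\pi$ of the sampling error found in \cite{Mirkin}. To our knowledge, the converse bounds in terms of $H$, the formula \eqref{eq:main} and the closed-form criterion of Theorem~\ref{th:random} are new.

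\medskip
\noindent\textbf{Outline:} Section~\ref{sec:prel} contains definitions and auxiliary results. Section~\ref{sec:single} treats single-input plants and Section~\ref{sec:multi} multi-input plants. Both end with examples.

\medskip
\noindent\textbf{Notations:} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the induced norm, $\rho(\cdot)$ for the spectral radius, $\preceq$ for the semidefinite order, and $a_+:=\max\{a,0\}$. A matrix is anti-Hurwitz if all its eigenvalues have positive real part.

\section{Preliminary definitions and results}\label{sec:prel}

\subsection{Stabilizability and reductions}

\begin{define}
A \emph{controller} is any rule giving $u_k$ as a function of $x_0,T_0,\ldots,T_{k-1}$. For a bounded set $\cT\subset(0,\infty)$, a system is \emph{$\cT$-stabilizable} if some controller ensures $x(t)\to0$ for all $x_0$ and all sequences with $T_k\in\cT$. We set
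\[
h^*:=\sup\{h>0:\ \text{the system is }(0,h]\text{-stabilizable}\}.
\]
\end{define}

The negative results below are proved for this weak notion. The positive results use a memoryless feedback $u_k=f(x(t_k))$ and give \emph{exponential stability}: $|x(t)|\le Ce^{-\alpha t}|x_0|$, with $C,\alpha>0$ independent of the sequence. Five elementary reductions will be used.

\begin{description}
\item[(R1) Quotients.] Modulo an $A$-invariant subspace, the state obeys a system of the same type with the same inputs. Stabilizability passes to this quotient.

\item[(R2) Stable modes.] Split $x=(x_u,x_s)$ according to $\Re\lambda\ge0$ and $\Re\lambda<0$. Then $(A_u,B_u)$ is controllable, and after discarding redundant inputs $B_u$ has a left inverse $B_u^\dagger$. A linearly bounded feedback of $x_u$ that stabilizes $x_u$ exponentially does the same for $x$. This is clear for \eqref{eq:sd}. For \eqref{eq:imp}, the vector $x_s-B_sB_u^\dagger x_u$ does not jump and solves a stable equation forced by $x_u$.

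\item[(R3) The hold.] System \eqref{eq:sd} is system \eqref{eq:imp} for the state $(x,u)$ and the matrices
\[
\tilde A=\begin{bmatrix}A&B\\0&0\end{bmatrix},\qquad \tilde B=\begin{bmatrix}0\\I\end{bmatrix}.
\]
This preserves controllability and the numbers $\omega,\sigma,H,H_j$. In the feedback laws constructed below, the state after a jump depends only on the state modulo the range of the input matrix. They therefore give $u_k$ as a function of $x(t_k)$.

\item[(R4) Shift.] If a positively homogeneous feedback gives $|x(t)|\le C|x_0|$ for \eqref{eq:imp} with $A+\eps I$ in place of $A$, then it gives $|x(t)|\le Ce^{-\eps t}|x_0|$ for $A$.

\item[(R5) Similarity.] Controllable single-input pairs with the same characteristic polynomial are similar. The same holds for observable single-output pairs.
\end{description}

The next estimate follows from the classical triangular model of dissipative operators \cite{GK}. We include the proof.

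\begin{lemma}\label{lem:norm}
If $A+A^T\succeq0$, then $\|A\|\le\omega+4H/\pi$.
\end{lemma}
\begin{proof}
Put $A$ in upper triangular form by a unitary transformation and write $A+A^*=\sum_l b_lb_l^*$. Then $\sum_l|b_l|^2=2H$ and
\[
A=\mathrm{i}\diag(\Im\lambda_j)+\sum_l D(b_l),
\]
where $D(b)$ is the upper triangular part of $bb^*$ with its diagonal halved. Divide $[0,|b|^2]$ into consecutive intervals whose lengths are the squared moduli of the entries of $b$. Up to phases and zero rows and columns, $D(b)$ is the compression of the Volterra operator $f\mapsto\int_t^{|b|^2}f(s)ds$ to the normalized indicators of these intervals. This operator has $L_2$-norm $2|b|^2/\pi$. Summing over $l$ gives the bound.
\end{proof}

\subsection{From arbitrary controllers to quadratic forms}

Suppose that the $T_k$ are independent copies of a positive random variable $T$. Let
\[
\varphi(s):=\E e^{sT},\qquad \cL(P):=\E\big[e^{A^TT}Pe^{AT}\big],
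\]
and assume $\varphi(s)<\infty$ for some $s>2\sigma$. A system is \emph{mean-square stabilizable} if, for each $x_0$, a measurable controller achieves $\E\sum_k(|x(t_k)|^2+|u_k|^2)<\infty$.

\begin{lemma}\label{lem:ms}
\begin{enumerate}
\item[a)] If $\cT$ is finite, a $\cT$-stabilizable system is mean-square stabilizable for every law on $\cT$.
\item[b)] If $A$ is invertible and \eqref{eq:sd} is mean-square stabilizable, then so is \eqref{eq:imp}.
\item[c)] If \eqref{eq:imp} is mean-square stabilizable, there are matrices $P_\eta\succ0$, nondecreasing in $\eta>0$, such that
\begin{equation}\label{eq:ric}
x^TP_\eta x=\eta|x|^2+\min_u\left\{|u|^2+(x+Bu)^T\cL(P_\eta)(x+Bu)\right\}.
\end{equation}
The minimizing feedback satisfies $\E\sum_k(\eta|x(t_k)|^2+|u_k|^2)\le x_0^TP_\eta x_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Start the given controller at a standard basis vector, and stop it at the first $k$ with $\|x(t_k)\|_1\le1/2$. By K\"onig's lemma, all such runs stop within a common number $N$ of steps. Hence only finitely many states and inputs occur in them.

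Expand an arbitrary $x_0$ in the basis, execute the correspondingly scaled runs in parallel, and add their inputs. When a run stops, expand its final state in the same way and start new runs. The runs of generation $g\ge0$ have total absolute weight at most $2^{-g}\|x_0\|_1$ and are over by step $(g+1)N$. Thus $x(t_k)$ and $u_k$ decay geometrically, uniformly over all sequences.

b) The vector $Ax+Bu$ solves \eqref{eq:imp} with inputs $u_k-u_{k-1}$, where $u_{-1}=0$. Its initial value $Ax_0$ is arbitrary.

c) This is the usual dynamic programming argument \cite{DeKoning}. The optimal finite-horizon costs for the stage cost $\eta|x|^2+|u|^2$ are quadratic forms. They are nondecreasing in the horizon and in $\eta$, and they are bounded in the horizon by hypothesis. Their limit satisfies \eqref{eq:ric}. Summing \eqref{eq:ric} along the closed loop gives the last claim.
\end{proof}

\begin{lemma}\label{lem:coord}
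Let $A$ be anti-Hurwitz, and let \eqref{eq:imp} or \eqref{eq:sd} be $\{\tau,2\tau,\ldots,l\tau\}$-stabilizable. Let $p_1,\ldots,p_l>0$ sum to one. Then there are coordinates $x=(y,w)$ with $\range B=\{y=0\}$ such that, writing
\[
G:=e^{A\tau}=\begin{bmatrix}M_1&U\\L&Z\end{bmatrix}
\]
and denoting by $M_j$ the upper left block of $G^j$, we have
\begin{equation}\label{eq:contr}
\sum_{j=1}^lp_jM_j^TM_j\preceq I.
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:ms} with $T=j\tau$ having probability $p_j$, and put $Q=\cL(P_1)\succ0$. Let $w$ be coordinates on $\range B$, and let $y$ be $Q$-orthonormal coordinates on its $Q$-orthogonal complement. By \eqref{eq:ric}, $x^TP_1x\ge|y|^2$ for all $x$. For $x=(y,0)$ this gives
\[
\sum_jp_j|M_jy|^2\le\sum_jp_j(G^jx)^TP_1G^jx=x^TQx=|y|^2.\qedhere
\]
\end{proof}

\section{Dwell-time limits for single-input systems}\label{sec:single}

We first construct two feedback laws, then prove the converse results, and finally combine them. Except in Theorem~\ref{th:lin}, we assume $m=1$ and write $B=b$.

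\subsection{Stabilization by linear feedback}

\begin{theorem}[Linear feedback]\label{th:lin}
Let $m$ be arbitrary and suppose that
\[
h\left(\frac{2\omega}{\pi}+\frac{8H}{\pi^2}\right)<1.
\]
Then each of \eqref{eq:imp} and \eqref{eq:sd} is exponentially stabilized, for $T_k\in(0,h]$, by a constant linear state feedback.
\end{theorem}
\begin{proof}
The hypothesis survives a small shift. By (R2)--(R4), it suffices to obtain uniformly bounded solutions of \eqref{eq:imp} when $A$ is anti-Hurwitz, $(A,B)$ is controllable and $B$ has full column rank.

Let $W\succ0$ solve $AW+WA^T=BB^T$. Lemma~\ref{lem:norm}, applied in coordinates where $W=I$, gives $\gamma\in(0,\pi/(2h))$ such that
\[
X:=\gamma^2W-AWA^T\succ0.
\]
This matrix satisfies $AX+XA^T=\gamma^2BB^T-ABB^TA^T$. For $\tau\in[0,h]$, put $\psi(\tau)=\gamma\tan(\gamma\tau)$ and $Y(\tau)=X+\psi(\tau)BB^T$. Since $\dot\psi=\gamma^2+\psi^2$,
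\[
\dot Y-AY-YA^T=(A-\psi I)BB^T(A-\psi I)^T\succeq0.
\]
Therefore $e^{A\tau}Xe^{A^T\tau}\preceq Y(\tau)$. Choose the feedback whose jump matrix is
\[
J=I-B(B^TX^{-1}B)^{-1}B^TX^{-1}.
\]
We have $JB=0$ and $JXJ^T\preceq X$, so
\[
Je^{A\tau}Xe^{A^T\tau}J^T\preceq X,\qquad \tau\in[0,h].
\]
Thus $x^TX^{-1}x$ is nonincreasing along the sequence $x(t_k^+)$, and the solutions are uniformly bounded.
\end{proof}

Once the shift is undone, $P=X^{-1}$ satisfies $e^{A^T\tau}J^TPJe^{A\tau}\preceq e^{-2\eps\tau}P$ for the reduced system. This is the post-impulse form of the quadratic dwell-time inequality of \cite{BS12}.

\subsection{Stabilization with a dominant real pole}

When one real pole carries almost all of $H$, the controller can reset the corresponding mode at each instant and use it as an input for the other modes.

\begin{theorem}[Dominant pole]\label{th:dom}
Suppose that $\sigma>H/2$ and
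\begin{equation}\label{eq:dom}
h\left(\omega+\frac{4H_1}{\pi}\right)<\frac18,\qquad hH_1e^{\sigma h}<\frac1{90}.
\end{equation}
Then each of \eqref{eq:imp} and \eqref{eq:sd} is exponentially stabilized, for $T_k\in(0,h]$, by a continuous homogeneous state feedback.
\end{theorem}
\begin{proof}
Since $\sigma>H/2$, the number $\sigma$ is a simple real eigenvalue. By (R2)--(R4), it suffices to obtain uniform boundedness for \eqref{eq:imp} with a controllable pair
\[
A=\diag(\sigma,F),\qquad b=(1,b'),
\]
where $F$ is anti-Hurwitz, $\tr F=H_1$, and \eqref{eq:dom} holds. If $F$ is absent, one impulse cancels the state. Otherwise write $x=(\xi,x')$ and $z=x'-b'\xi$. The controller can assign $\xi(t_k^+)$ freely, $z$ does not jump, and
\[
\dot\xi=\sigma\xi,\qquad \dot z=Fz+g\xi,\qquad g=(F-\sigma I)b'.
\]
The pair $(F,g)$ is controllable. By (R5), we may replace it by any controllable pair with the same characteristic polynomial.

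\textbf{Choice of the pair.} Normalizing the Gramian of an observable pair, we arrange that $F+F^T=cc^T$. Then $|c|^2=2H_1$, and $h\|F\|\le1/8$ by Lemma~\ref{lem:norm}. Define a matrix and a seminorm by
\[
X=I-8h\int_{-h}^he^{F^Ts}F^TFe^{Fs}ds,\qquad
\nu(z)^2=h\int_{-h}^h|c^TFe^{Fs}z|^2ds.
\]
We have $X\succeq(1-e^{1/4}/4)I\succeq\frac23I$ and
\begin{equation}\label{eq:diss}
z^*(F^TX+XF)z=|c^Tz|^2-8\nu(z)^2.
\end{equation}
Take $g=X^{-1}c$, so that $|g|\le\frac32|c|$. This pair is controllable. Indeed, if $Xz$ were a left eigenvector of $F$ orthogonal to $g$, then $c^Tz=0$, while the left side of \eqref{eq:diss} would be positive. With $V=z^TXz$ and $y=c^Tz$, we obtain
\begin{equation}\label{eq:Vdot}
\dot V=y^2-8\nu(z)^2+2\xi y.
\end{equation}

\textbf{The feedback.} With $z_k=z(t_k)$ and $y_k=c^Tz_k$, set
\[
\Delta=\max_{0\le s\le h}|c^T(e^{Fs}-I)z_k|,\qquad d=(|y_k|-\Delta)_+,\qquad \xi(t_k^+)=-13\,d\sgn y_k.
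\]
Fix $\tau\in(0,T_k]$ and let $z^0=e^{F\tau}z_k$ be the free response. Then $|c^Tz^0|\le d+2\Delta$, and $c^Tz^0\sgn y_k\ge d$ when $d>0$. Since $[\tau-h,\tau+h]$ contains $[0,h]$, the Cauchy--Schwarz inequality gives $\nu(z^0)\ge\Delta$. The actual state $z=z(t_k+\tau)$ satisfies
\[
|c|\,|z-z^0|\le13\,d\,|c||g|\,he^{1/8}e^{\sigma h}\le39e^{1/8}hH_1e^{\sigma h}d\le d/2.
\]
Moreover, $\nu(v)\le|c||v|$ for every $v$. With $a=(\Delta-d/2)_+$, it follows that
\[
\nu(z)\ge a,\qquad |y|\le\tfrac52d+2a,\qquad 2\xi y\le-13d^2.
\]
Substitution in \eqref{eq:Vdot} gives $\dot V\le\frac{25}{2}d^2+8a^2-8a^2-13d^2\le0$. Hence $z$ is uniformly bounded, and so is $\xi$, because $|\xi|\le13e^{\sigma h}|c||z_k|$.
\end{proof}

\subsection{Random dwell-times: an exact criterion}

For independent dwell-times, stabilizability is decided by a single linear equation.

\begin{theorem}[Random dwell-times]\label{th:random}
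Let $A$ be anti-Hurwitz, let $\varphi(s)<\infty$ for some $s>2\sigma$, and choose any $c$ such that $(c^T,A)$ is observable. System \eqref{eq:imp} is mean-square stabilizable if and only if
\begin{equation}\label{eq:pick}
\cL(P)-P=cc^T
\end{equation}
has a solution $P\succ0$. System \eqref{eq:sd} is mean-square stabilizable if and only if, in addition, $\varphi(\lambda_i)\ne1$ for all $i$. When the eigenvalues are simple, the condition on \eqref{eq:pick} says that the matrix
\[
\left[\frac1{\varphi(\bar\lambda_i+\lambda_j)-1}\right]_{i,j=1}^n
\]
is well defined and positive definite.
\end{theorem}
\begin{proof}
\textbf{Necessity.} By Lemma~\ref{lem:ms}b), system \eqref{eq:imp} is mean-square stabilizable in both cases. Under the minimizing feedback of \eqref{eq:ric}, $x(t_k)\to0$ almost surely. Hence $x_0=-\sum_ke^{-At_k}bu_k$, and
\[
|x_0|^2\le\Big(\E\sum_k|e^{-At_k}b|^2\Big)\,x_0^TP_\eta x_0.
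\]
The first factor is finite and independent of $\eta$. Thus $P=\lim_{\eta\downarrow0}P_\eta$ is positive definite. With $Q=\cL(P)$, the limit of \eqref{eq:ric} reads
\[
Q-P=c_0c_0^T,\qquad c_0=Qb/\sqrt{1+b^TQb}.
\]
If $Av=\lambda v$ with $v\ne0$, then $|c_0^Tv|^2=(\varphi(2\Re\lambda)-1)v^*Pv>0$. So $(c_0^T,A)$ is observable, and (R5) yields a positive definite solution of \eqref{eq:pick}.

For \eqref{eq:sd}, let $v^*A=\lambda v^*$ and $\xi_k=v^*x(t_k)$. Then
\begin{equation}\label{eq:mode}
\xi_{k+1}=\xi_k+(e^{\lambda T_k}-1)\left(\xi_k+v^*Bu_k/\lambda\right).
\end{equation}
If $\varphi(\lambda)=1$, then $\E\xi_k$ is constant, which excludes stabilization.

\textbf{Sufficiency.} Testing \eqref{eq:pick} on pairs of eigenvectors shows that none of the eigenvalues $\varphi(\bar\lambda_i+\lambda_j)$ of $\cL$ equals one. The solution $P^\eps$ of the equation for $A+\eps I$ is therefore continuous at $\eps=0$, and positive definite for small $\eps>0$.

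For \eqref{eq:sd}, use (R3), note that $\tilde A$ is similar to $\diag(A,0)$, and replace $c$ by $(c,1)$. The shifted equation has the solution
\[
\begin{bmatrix}P^\eps&(\varphi(A^T+2\eps I)-I)^{-1}c\\ \star&1/(\varphi(2\eps)-1)\end{bmatrix}.
\]
As $\eps\downarrow0$, the off-diagonal block stays bounded and the last entry tends to $+\infty$. This solution is thus also positive definite for small $\eps$.

In both cases we now have an impulsive system and, after renaming, a matrix $P\succ0$ with
\[
\E\big[e^{2\eps T}e^{A^TT}Pe^{AT}\big]=P+cc^T.
\]
Let $b_0=P^{-1}c$. The matrix $J=I-b_0c^T/(c^Tb_0)$ is the $P$-orthogonal projection onto $\ker c^T$, so $J^T\cL(P)J\prec P$. This strict inequality persists when $b_0$ is replaced by a nearby $b_1$ such that $(A,b_1)$ is controllable. It implies geometric decay in mean square, and $(A,b_1)$ is similar to $(A,b)$ by (R5).

The matrix form follows by writing \eqref{eq:pick} in an eigenbasis normalized by $c^Tv_i=1$.
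\end{proof}

By Lemma~\ref{lem:ms}a), any finitely supported law on $(0,h]$ that fails this test proves $h^*\le h$. The next subsection obtains a bound valid for all plants from a two-point law.

\subsection{Maximal dwell-time characterization}

\begin{theorem}[Two dwell-times]\label{th:conv}
If \eqref{eq:imp} or \eqref{eq:sd} is $\{\tau,2\tau\}$-stabilizable, then
\begin{equation}\label{eq:conv}
e^{H\tau}\le\max\{e^{\sigma\tau},3\}+4.2.
\end{equation}
\end{theorem}
\begin{proof}
By (R1) we may assume that $A$ is anti-Hurwitz, and the claim is trivial unless $n\ge2$. Put
\[
s=\max\{e^{\sigma\tau},3\},\qquad q=\frac1{s+2},\qquad p=1-q\ge\frac45,
\]
and apply Lemma~\ref{lem:coord} with $(p_1,p_2)=(p,q)$. Here $U$ is a column, $L$ is a row, $Z$ is a scalar, and $M_2=M_1^2+UL$. By \eqref{eq:contr},
\begin{equation}\label{eq:blocks}
\|M_1\|\le p^{-1/2}<1.12,\qquad |U||L|\le q^{-1/2}+p^{-1}.
\end{equation}
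Also $U\ne0$. Otherwise $M_2=M_1^2$ and the eigenvalues of $M_1$ would be eigenvalues of $G$, hence of modulus greater than one, contradicting \eqref{eq:contr}.

\textbf{Bound on $Z$.} For real $z$ with $|z|>s$, the function
\[
\frac{\det(zI-G)}{\det(zI-M_1)}=z-Z-L(zI-M_1)^{-1}U
\]
has neither zeros nor poles, so it has the sign of $z$. Letting $z\to\pm s$ and using \eqref{eq:blocks} gives
\[
|Z|\le s+\frac{\sqrt{s+2}+1.25}{s-1.12}\le s+1.86.
\]
In particular, $|Z|+\|M_1\|\le s+3$.

\textbf{Bound on the determinant.} Measure lengths and volumes with the positive definite form
\[
S(y,w)=|y|^2+q|M_1y+Uw|^2.
\]
For $x=(y,0)$, inequality \eqref{eq:contr} yields
\[
S(Gx)=|M_1y|^2+q|M_2y|^2\le|y|^2+q|M_1y|^2=S(x).
\]
So $G$ does not increase $(n-1)$-dimensional volumes in the hyperplane $\{w=0\}$. Let $x_1=(0,1)$, and let $\delta$ be its $S$-distance from this hyperplane. Computing volume as base times height, we obtain $(\det G)^2\le S(Gx_1)/\delta^2$. The numerator satisfies
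\[
S(Gx_1)=|U|^2+q|M_1U+ZU|^2\le|U|^2\left(1+q(s+3)^2\right).
\]
For every $y$ we have $|U|\le|M_1y+U|+p^{-1/2}|y|\le(pq)^{-1/2}S(y,1)^{1/2}$, so $\delta^2\ge pq|U|^2$. Since $\det G=e^{H\tau}$ and $s\ge3$,
\[
e^{2H\tau}\le\frac{s+2}{s+1}\left(s+2+(s+3)^2\right)=(s+4)^2+1+\frac5{s+1}\le(s+4.2)^2.\qedhere
\]
\end{proof}

\begin{theorem}[Sampling-rate theorem]\label{th:main}
Consider \eqref{eq:imp} or \eqref{eq:sd} with one input, and define $\Theta$ by \eqref{eq:main}.
\begin{enumerate}
\item[a)] If $h<\Theta/9$, a continuous homogeneous state feedback gives exponential stability for $T_k\in(0,h]$.
\item[b)] If $h>\pi\Theta$, no controller achieves $x(t)\to0$ for all initial states and all sequences with $T_k\in[h/2,h]$.
\end{enumerate}
Consequently $\Theta/9\le h^*\le\pi\Theta$, and $h^*=+\infty$ if and only if $\omega=H_1=0$.
\end{theorem}
\begin{proof}
a) If $H=0$, apply Theorem~\ref{th:lin}. If $H>0=H_1$, apply Theorem~\ref{th:dom}. Otherwise let $r=H/H_1$ and $\ell=2+\log r$, so that $h\omega<1/9$ and $hH<\ell/9$. For $\ell\le10$, Theorem~\ref{th:lin} applies because $2/\pi+80/\pi^2<9$. For $\ell>10$, we have $\sigma>H/2$ and
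\[
hH_1e^{\sigma h}\le\frac\ell9\,e^{2-8\ell/9}<0.002.
\]
Both inequalities in \eqref{eq:dom} follow, and Theorem~\ref{th:dom} applies.

b) Suppose that the system is $[h/2,h]$-stabilizable. We show that
\begin{equation}\label{eq:upper}
h\omega<\pi,\qquad\text{and}\qquad hH<2(2+\log r)\ \text{ if }H_1>0.
\end{equation}
If $h\omega\ge\pi$, then $[h/2,h]$ contains a multiple $T$ of $\pi/\omega$. The matrix $e^{AT}$ then has a real eigenvalue of modulus at least one whose left eigenspace has dimension at least two. A nonzero vector of this space annihilates the single input column of the system discretized with period $T$. Stabilization is then impossible for $T_k\equiv T$.

For the second inequality, apply \eqref{eq:conv} with $\tau=h/2$ and put $D=e^{H\tau}$. Either $D\le7.2$, or
\[
D-4.2\le e^{\sigma\tau}=D^{1-1/r}\le(1-1/r)D+1/r,
\]
which gives $D\le1+4.2r$. In both cases $D<e^2r$.
\end{proof}

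\begin{corollary}[Conservatism of quadratic design]\label{cor}
If $\sigma\le H/2$, the linear feedback of Theorem~\ref{th:lin} is available for every $h<h^*/6.4$.
\end{corollary}
\begin{proof}
By \eqref{eq:upper}, every $h'<h^*$ satisfies
\[
h'\left(\frac{2\omega}\pi+\frac{8H}{\pi^2}\right)\le2+\frac{16(2+\log2)}{\pi^2}<6.4.\qedhere
\]
\end{proof}

The hypothesis holds, for instance, whenever a rightmost pole is nonreal or repeated.

\subsection{Examples}

\begin{example}[Many slow poles]\label{ex:many}
Let $A$ have the single eigenvalue $\lambda>0$, with multiplicity $n\ge2$.

\textbf{Periodic case:} Every constant period allows stabilization.

\textbf{Aperiodic case:} Inequality \eqref{eq:conv} is impossible if $e^{\lambda\tau}>3$, so it forces $e^{n\lambda\tau}\le7.2$. Together with Theorem~\ref{th:lin}, this gives
\[
\frac{1.23}{n\lambda}\le h^*\le\frac{3.95}{n\lambda}.
\]

\textbf{Poisson case:} Let the $T_k$ be exponential with rate $\mu>2\lambda$. In coordinates where $A+A^T=cc^T$, the solution of \eqref{eq:pick} is $P=\mu I-cc^T$. The exact condition is thus $\mu>2H=2n\lambda$, the continuous-time counterpart of the packet-loss threshold in \cite{Elia,Sinopoli}.
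\end{example}

\begin{example}[Two poles]
For \eqref{eq:imp} with $n=2$ and $A$ anti-Hurwitz, $h^*$ can be found exactly. A nonzero linear coordinate $y$ vanishing on $b$ does not jump and satisfies
\[
\ddot y-(\tr A)\dot y+(\det A)y=0,
\]
while each impulse assigns $\dot y$. Let $\phi$ and $\chi$ be the solutions with initial data $(1,0)$ and $(0,1)$. The choice $\dot y(t_k^+)=\eta y(t_k)$ multiplies $y$ by $\phi(T_k)+\eta\chi(T_k)$. Let $h_0$ be the first time at which $\phi=-1$. On an interval $(0,h_1]$ with $h_1>h_0$, $\chi$ is positive and $\phi$ is decreasing.

If $h<h_0$, a small $\eta<0$ bounds the modulus of the multiplier by $e^{-\eps T_k}$ for some $\eps>0$. If $h_0<h\le h_1$, choose $\eta_0>0$ and $T\in(0,h]$ such that
\[
\phi(h)+\eta_0\chi(h)\le-1,\qquad \phi(T)+\eta_0\chi(T)\ge1.
\]
Taking $T_k=h$ when $\eta\le\eta_0$, and $T_k=T$ otherwise, prevents $|y(t_k)|$ from decreasing. Hence $h^*=h_0$.

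For real poles $\sigma>\lambda>0$, this means
\[
\lambda e^{\sigma h^*}-\sigma e^{\lambda h^*}=\sigma-\lambda.
\]
Thus $h^*\sim\log(\sigma/\lambda)/\sigma$ as $\lambda\to0$, which exhibits the logarithm in \eqref{eq:main}. For the matrix $A=\left[\begin{smallmatrix}1&3\\-1&2\end{smallmatrix}\right]$ of \cite[Example 1]{BS12}, with one impulsive input, we get $h^*\approx0.67$. Theorems~\ref{th:lin} and~\ref{th:conv} give the bounds $0.28$ and $1.32$.
\end{example}

\section{Dwell-time limits for multi-input systems}\label{sec:multi}

With $m$ inputs, up to $m$ poles may impose no limitation. The sum of the remaining ones still bounds the sampling rate from below, independently of $n$.

\subsection{Main results}

\begin{theorem}[Several inputs]\label{th:multi}
For system \eqref{eq:sd} with $m$ inputs,
\[
\max\left\{\frac{\omega}{2\pi},\ \frac{H_m}{28m^4}\right\}\le\frac1{h^*}\le\frac{2\omega}\pi+\frac{8H}{\pi^2}.
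\]
The same holds for \eqref{eq:imp} with the term $\omega/(2\pi)$ omitted.
\end{theorem}
\begin{proof}
The right inequality is Theorem~\ref{th:lin}. For the frequency term, let $\omega>0$ and use \eqref{eq:mode} with $\Re\lambda\ge0$ and $\Im\lambda=\omega$. The factor $e^{\lambda T}-1$ is negative at $T=\pi/\omega$ and nonnegative at $T=2\pi/\omega$. So $\xi_k$ lies on the segment joining the two possible values of $\xi_{k+1}$, and one of them has modulus at least $|\xi_k|$. Thus $h^*\le2\pi/\omega$.

Since $m+1\le2m$, it remains to prove that $\{\tau,\ldots,(m+1)\tau\}$-stabilizability implies $\tau H_m\le14m^3$. By (R1), assume that $A$ is anti-Hurwitz. We may also assume $n>m$. Apply Lemma~\ref{lem:coord} with $p_j=2^{-j}$ for $j\le m$ and $p_{m+1}=2^{-m}$. Then $Z$ has size at most $m$, and $\|M_j\|\le2^{j/2}$ for $j\le m+1$.

\textbf{A short recurrence.} Define
\[
N(z)=zM_1+z^2U(I-zZ)^{-1}L=\sum_{k\ge1}N_kz^k,\qquad a(z)=\det(I-zZ)=\sum_ia_iz^i.
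\]
Block inversion gives
\begin{equation}\label{eq:block}
(I-N(z))\begin{bmatrix}I&0\end{bmatrix}(I-zG)^{-1}=\begin{bmatrix}I&zU(I-zZ)^{-1}\end{bmatrix}.
\end{equation}
In particular, $M_j=\sum_{k=1}^jN_kM_{j-k}$. By induction, $\|N_k\|\le2^{k-1}2^{k/2}\le3^k$ for $k\le m+1$. The function
\[
E(z)=a(z)(I-N(z))=\sum_kE_kz^k
\]
is a polynomial of degree at most $m+1$, with $E_0=I$. Consequently
\begin{equation}\label{eq:E}
E(z)=a(z)I-\sum_{k\ge1,\ i+k\le m+1}a_iN_kz^{i+k}.
\end{equation}
Let $y_j$ denote the $y$-component of $G^jx$. After multiplication by $a(z)$, the right side of \eqref{eq:block} is a polynomial of degree at most $m$. Comparing coefficients of $z^{m+1}$ gives
\begin{equation}\label{eq:rec}
y_{m+1}=-\sum_{k=1}^{m+1}E_ky_{m+1-k}.
\end{equation}

\textbf{Large eigenvalues.} We claim that for every $R\ge7\cdot3^m$ there is $R'\in[R,4^mR]$ such that $G$ and $Z$ have equally many eigenvalues of modulus greater than $R'$.

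Among $R,4R,\ldots,4^mR$, choose $R'$ such that no eigenvalue $\zeta_i$ of $Z$ has $|\zeta_i|/R'\in(1/2,2)$. On the circle $|z|=t:=1/R'$, formula \eqref{eq:E} gives
\[
\|N(z)\|\le6t\,\frac{\sum_i|a_i|t^i}{|a(z)|}\le6t\prod_i\frac{1+t|\zeta_i|}{\big|1-t|\zeta_i|\big|}\le6t\,3^m<1.
\]
Hence $\det(I-N(z))=\det(I-zG)/a(z)$ has winding number zero on this circle, and the claim follows.

Taking $R=7\cdot3^m$ shows that $G$ has at most $m$ eigenvalues of modulus greater than $R_1:=7\cdot12^m$. Remove the corresponding modes by (R1). The remaining system satisfies
\[
\rho(G)\le R_1,\qquad \det G\ge e^{\tau H_m}.
\]
If its dimension is at most $m$, then $\det G\le R_1^m$ and we are done. Otherwise, repeat the construction for this system. The claim with $R=R_1$ now gives $\rho(Z)\le7\cdot48^m$. By \eqref{eq:E},
\[
\sum_k\|E_k\|\le K/2,\qquad K:=3^{m+2}(8\cdot48^m)^m.
\]

\textbf{Bound on the determinant.} Let $S(x)=\sum_{j=0}^m2^{-j}|y_j|^2$. By \eqref{eq:rec},
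\[
S(Gx)\le2S(x)+2^{-m}|y_{m+1}|^2\le K^2S(x).
\]
Moreover,
\[
S(Gx)-S(x)=\sum_{j=1}^{m+1}p_j|y_j|^2-|y_0|^2,
\]
which is nonpositive on $\{w=0\}$ by \eqref{eq:contr}.

The kernel of $S$ is $G$-invariant and lies in $\range B$, so it contributes at most $R_1^m$ to $|\det G|$. On the quotient by this kernel, with the norm $S^{1/2}$, the map $G$ has norm at most $K$ and is nonexpansive on a subspace of codimension at most $m$. At most $m$ of its singular values therefore exceed one. We conclude that
\[
\tau H_m\le m\log(R_1K)\le14m^3.\qedhere
\]
\end{proof}

For \eqref{eq:sd}, the required rate $1/h^*$ is thus of order $\omega+H$, with constants depending only on $m$, whenever the $m$ rightmost poles carry at most half of $H$.

\subsection{Examples}

\begin{example}[Decoupled plants]
A system made of $m$ decoupled copies of a single-input plant has the same $h^*$ as one copy. For the scalar plant $\dot x=x+u$, this gives $h^*=+\infty$ although $H=m$. All $m$ rightmost poles must therefore be left out of the lower bound in Theorem~\ref{th:multi}. For the plant of Example~\ref{ex:many}, it gives $h^*H_m\ge1.23\,m(n-1)/n$. The constant in that bound must therefore grow with $m$.
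\end{example}

\section{Conclusion}

The maximal dwell-time achievable for a single-input linear plant has been determined up to absolute constants, over all causal controllers, for both impulsive and sampled-data actuation. It is set by the highest unstable frequency and the sum of the unstable poles, with a logarithmic gain when one real pole dominates. Outside that case, linear gains with the quadratic certificates underlying looped-functionals lose at most a factor $6.4$. For independent random dwell-times, the criterion is exact.

The constants in \eqref{eq:main} and the factor $m^4$ are not claimed to be optimal. The present results also do not settle multi-input plants dominated by their $m$ rightmost poles, or worst-case dwell-time ranges narrower than $[h/2,h]$.

\end{document}
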